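\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\epsilon}
\newcommand{\gb}{\bar g}
\newcommand{\nb}{\bar\nabla}
\newcommand{\pa}{\partial}

\title{A proof of the existence of small static black holes on a brane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Randall-Sundrum (RS) II braneworld contains static vacuum black holes localized on the brane. In every bulk dimension $D\ge5$, and for every sufficiently small ratio of the horizon radius to the AdS length, we construct an exact solution of the Einstein equations and the junction condition. Its horizon is analytic, its brane is asymptotically flat, and it tends to the Schwarzschild solution as the brane tension goes to zero. The existence of such a family has been disputed, and the evidence for it has been numerical or perturbative. We also prove that the potential on the brane obeys the $(D-1)$-dimensional Newton law at large distance, and we determine the leading correction to the horizon area. The main step is a choice of gauge in which the linearized equations around the RS vacuum separate into three scalar problems, each controlled by the maximum principle uniformly in the tension.
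\end{abstract}

\section{Introduction}

In the RS II scenario \cite{RS}, a single brane of positive tension bounds an anti-de Sitter (AdS) bulk of curvature length $\ell$, and weak fields on the brane reproduce 4-dimensional gravity \cite{GT}. Whether the scenario admits a static black hole is a basic question for its astrophysics. It also matters for the AdS/CFT correspondence, which was used to argue that large static black holes are absent \cite{T02,EFK} (see \cite{FRW} for a counterargument).

Exact solutions are known when the bulk is 4-dimensional \cite{EHM}. In five dimensions, Kudoh {\it et al.} \cite{KTN} computed small black holes numerically. Karasik {\it et al.} \cite{KSSW} obtained the first order of a matched expansion, leaving open the regularity of the horizon at higher orders. Yoshino \cite{Y} then found a numerical error that did not converge away. He concluded that there is probably no family of static black holes on an asymptotically flat brane that tends to the Schwarzschild solution at zero tension. Kleihaus {\it et al.} \cite{KKRS} came to the same conclusion in five and six dimensions.

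Later work pointed the other way. Figueras and Wiseman \cite{FW}, using the Einstein-DeTurck method \cite{HKW,FLW}, found numerical solutions with radii between $0.07\ell$ and $20\ell$. Abdolrahimi {\it et al.} \cite{ACPY} found large solutions by an independent numerical method. Further support came from a variational study of initial data \cite{FE} and from simulations of collapse \cite{WC}. These results are persuasive, but to our knowledge existence has not been proved for any size in any dimension $D\ge5$.

In this paper we give a proof for small black holes in all these dimensions. In particular, the nonexistence claim of \cite{Y,KKRS} is false. We glue half of a Schwarzschild black hole into the RS vacuum. Small static black holes have recently been glued into backgrounds with a positive cosmological constant \cite{LR,Mc}, where the static region is compact and there is no brane. Our problem has two additional difficulties. First, the background is noncompact, its spectrum has no gap, and its effective dimension changes at the scale $\ell$. Second, as noted in \cite{FW}, the maximum principle of \cite{FLW} does not show that a solution of the gauge-fixed equations with an RS II brane is an Einstein metric. We handle both with a gauge adapted to the warp factor.

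The plan is as follows. Section~\ref{s2} formulates the problem and states the theorem. Section~\ref{s3} introduces the norms and solves the linear problem on the RS vacuum. Section~\ref{s4} solves the linear problem on the Schwarzschild background. Section~\ref{s5} constructs the black hole and derives its properties, and Section~\ref{s6} lists what remains open. One derivative estimate is proved in Appendix~\ref{sA}.

\section{Setup}\label{s2}

Let the bulk have dimension $n+1$ with $n\ge4$; the RS II model is $n=4$. By the $\mathbb Z_2$ symmetry we work on one side of the brane. We must solve
\begin{equation}\label{problem}
\Ric(g)=-\frac{n}{\ell^2}\,g\quad\text{in the bulk},\qquad K_{\mu\nu}=-\frac1\ell\,g_{\mu\nu}\quad\text{on the brane},
\end{equation}
where $K$ is the extrinsic curvature for the normal pointing into the bulk. The unit of length is the horizon radius of the zero tension solution, and $\eps:=1/\ell$ is small. Since the metric is static, we use Euclidean time $\tau$.

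\subsection{Equations}

The Schwarzschild-Tangherlini metric is
\begin{equation}
g_0=f\,d\tau^2+f^{-1}dr^2+r^2\sigma,\qquad f=1-r^{2-n},\qquad \sigma=d\chi^2+\sin^2\chi\,d\Omega_{n-2}^2 .
\end{equation}
With $\tau$ of period $2\pi/\kappa$, where $\kappa=(n-2)/2$, it is smooth on $\mathbb R^2\times S^{n-1}$. Put $y=r\cos\chi$. Our manifold is $M=\{y\ge0\}$, and the brane is $y=0$. All tensors are assumed invariant under $O(2)\times O(n-1)$, where $O(2)$ translates and reflects $\tau$. For $r>1$ we also use Cartesian coordinates $(x,y)\in\mathbb R^{n-1}\times[0,\infty)$, with $r^2=|x|^2+y^2$, and the flat metric $e=d\tau^2+dx^2+dy^2$. Greek indices run over $(\tau,x)$. Define
\begin{equation}
\Omega=1+\eps y,\qquad \omega=\eps/\Omega=1/(y+\ell).
\end{equation}
The RS vacuum is $\Omega^{-2}e$.

Fix a smooth cutoff $0\le\zeta\le1$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$. We look for a solution of the form
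\begin{equation}
g=\Omega^{-2}\gamma,\qquad \gamma=\gb+h,\qquad \gb=e+\zeta(\eps r)(g_0-e).
\end{equation}
Thus $\gb=g_0$ for $r\le\ell$ and $\gb=e$ for $r\ge2\ell$. Barred derivatives refer to $\gb$. Unbarred ones refer to $\gamma$, except in Section~\ref{s4}. The conformal transformation law of the Ricci tensor gives
\begin{equation}\label{E}
\mathcal E:=\Ric(g)+n\eps^2g=\Ric(\gamma)+(n-1)\omega\nabla^2y+\big[\omega\Delta y-n\omega^2(|dy|_\gamma^2-1)\big]\gamma .
\end{equation}

Let $Z=\nb y$, and let $V^a=\gamma^{bc}(\Gamma-\bar\Gamma)^a_{bc}$ be the DeTurck vector \cite{DT}. Our gauge vector and reduced operator are
\begin{equation}\label{W}
W=V+(n-1)\omega(\nabla y-Z),\qquad \mathcal F(h)=\mathcal E-\tfrac12\mathcal L_W\gamma+\omega W(y)\gamma .
\end{equation}
Using $d\omega=-\omega^2dy$ and $\Delta y+V(y)=\tr_\gamma\nb^2y$, we find
\begin{align}
\mathcal F(h)={}&\Ric(\gamma)-\tfrac12\mathcal L_V\gamma+\tfrac{n-1}2\,\omega\mathcal L_Z\gamma-(n-1)\omega^2\,dy\odot h(Z,\cdot)\nonumber\\
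&+\big[\omega\tr_\gamma\nb^2y-\omega^2(|dy|^2_\gamma-|dy|^2_{\gb})-n\omega^2(|dy|_{\gb}^2-1)\big]\gamma ,\label{F}
\end{align}
where $\odot$ is the symmetrized product with a factor $1/2$. The first two terms have the standard form
\begin{equation}\label{DeT}
\Ric(\gamma)-\tfrac12\mathcal L_V\gamma=-\tfrac12\gamma^{cd}\nb_c\nb_dh+\gamma^{-1}*\gamma^{-1}*\nb h*\nb h+\gamma^{-1}*\gamma*\mathrm{Rm}(\gb),
\end{equation}
with $*$ denoting contractions. Hence $\mathcal F=0$ is elliptic with scalar principal part.

\subsection{Boundary conditions}

The brane is totally geodesic for $\gb$, with unit normal $Z=\pa_y$. Write $|_T$ for the restriction to its tangent space. We always impose
\begin{equation}\label{mixed}
h(Z,\cdot)|_T=0\qquad\text{at }y=0.
\end{equation}
With $q=\sqrt{1+h(Z,Z)}$, the unit normal for $\gamma$ is then $\nu=Z/q$, and the extrinsic curvature for $\gamma$ is $A=\frac1{2q}\nb_Zh|_T$. That for $g$ is $K=A-\eps q^{-1}\gamma|_T$. The junction condition is therefore
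\begin{equation}\label{junction}
\nb_Zh|_T=2\eps(1-q)\gamma|_T .
\end{equation}
Given \eqref{mixed} and \eqref{junction}, on the brane we have
\[
q^2W(y)=\tfrac12q^{-2}(\nb_Zh)(Z,Z)-n\eps(1-q)+(n-1)\eps(1-q^2).
\]
As in \cite{FLW}, we complete the boundary conditions by requiring $W$ to be tangent to the brane. This condition and \eqref{junction} together read
\begin{equation}\label{B}
\mathcal B(h):=(\nb_Zh)^{\rm d}+2\eps(q-1)\Big[\gamma|_T-q^2\big((n-1)q-1\big)dy^2\Big]=0 .
\end{equation}
The superscript d means that the mixed components are dropped. No condition is needed at the horizon $r=1$ or on the axis $\chi=0$, since neither is a boundary of $M$.

\subsection{Statement of the result}

\begin{theorem}
Let $n\ge4$ and $n-\frac72<\beta<n-3$. There are $\eps_0,C>0$ such that, for every $0<\eps<\eps_0$, problem \eqref{problem} has a smooth $O(2)\times O(n-1)$-invariant solution $g=\Omega^{-2}\gamma$ on $M$ with the following properties.
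\begin{enumerate}
\item[(i)] With norms and derivatives taken with $g_0$,
\[
|\nabla^j(\gamma-g_0)|\le C\eps\,r^{-\beta-j}\qquad(j=0,1,2).
\]
In particular, the brane is asymptotically flat, the bulk approaches the RS vacuum in all directions, and $g\to g_0$ on compact sets as $\eps\to0$.
\item[(ii)] The Lorentzian metric is static. It extends analytically, up to and including the brane, through a bifurcate Killing horizon with compact cross section and surface gravity $\kappa$.
\item[(iii)] On the brane, $-g_{tt}=1-\mathfrak m\,r^{3-n}+o(r^{3-n})$ as $r\to\infty$, where
\[
\mathfrak m=\frac{(n-1)|S^{n-1}|}{2|S^{n-2}|}\,\eps+o(\eps)\qquad(\eps\to0).
\]
\item[(iv)] The horizon area, counting both sides of the brane, is
\[
\mathcal A=|S^{n-1}|\left[1-\frac{4(n-1)}{n-2}\,\frac{|S^{n-2}|}{|S^{n-1}|}\,\eps+o(\eps)\right].
\]
\end{enumerate}
\end{theorem}

By scaling, at fixed $\ell$ there is such a black hole for every sufficiently high temperature.

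\section{Analytic method}\label{s3}

From now on, constants $C,c>0$ and the comparison $\asymp$ are independent of $\eps$. Fix $\delta\in(\beta,n-3)$. Then $\delta<2\beta$ and $\delta-\beta<1/2$. We shall invert the linearized operator with a loss of decay from $\delta$ to $\beta$, and recover the loss from the quadratic terms.

\subsection{Norms and nonlinear terms}

The local length scale of the problem is
\begin{equation}
\lambda=(r^{-1}+\omega)^{-1}\asymp\min(r,\,y+\ell).
\end{equation}
Note that $\lambda\ge1/2$, that $\omega\lambda\le\min(1,\eps r)$, and that $\lambda\asymp r$ for $r\le4\ell$. Fix $\alpha\in(0,1)$. For a weight $\varpi$, let $\|u\|_{j,\varpi}$ be the supremum over all points of $\varpi^{-1}$ times the $C^{j,\alpha}$ norm of $u$ on the ball of radius $\lambda/10$, with lengths measured in units of $\lambda$. We use Cartesian components and balls in $(x,y)$ for $r\ge2$, and a fixed finite atlas for $r\le3$. We write $u=O_j(\varpi)$ if $\|u\|_{j,\varpi}\le C$.

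Two standard facts \cite[Ch.~6]{GiT} are applied on these balls. One is the Schauder estimate, in the interior or with Dirichlet or oblique boundary conditions. It is uniform because $\omega\lambda\le1$. The other is the extension of boundary data. If $F_\pa=O_1(\lambda\varpi)$ on the brane, a partition of unity gives a field $u$, linear in $F_\pa$, with
\begin{equation}\label{ext}
u=0\ \text{ and }\ \nb_Zu=F_\pa\ \text{ at }y=0,\qquad u=O_2(\lambda^2\varpi).
\end{equation}

Let $\mathcal X$ be the space of invariant $h$ satisfying \eqref{mixed}, and $\mathcal Y$ the space of invariant bulk and brane sources, the latter without mixed components. Their norms are
\begin{align}
\|h\|_{\mathcal X}&=\sum_{j=0}^2\|\nb^jh\|_{0,r^{-\beta-j}}+\|\nb_Zh\|_{1,\lambda r^{-2-\beta}}+\|h(Z,\cdot)\|_{2,\lambda^2r^{-2-\beta}},\label{X}\\
\|(F,F_\pa)\|_{\mathcal Y}&=\|F\|_{0,r^{-2-\delta}}+\|F_\pa\|_{1,\lambda r^{-2-\delta}} .
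\end{align}
For $r\le4\ell$, the last two terms of \eqref{X} are controlled by the first.

Let $P$ and $B$ be the linearizations of $\mathcal F$ and $\mathcal B$ at $h=0$. Since $\mathcal B(0)=0$, we can write
\[
(\mathcal F,\mathcal B)(h)=(\mathcal F(0),0)+(P,B)h+Q(h).
\]

\begin{lemma}\label{l1}
We have $\|(\mathcal F(0),0)\|_{\mathcal Y}\le C\eps$. For $h,h'$ in a fixed small ball of $\mathcal X$,
\[
\|Q(h)-Q(h')\|_{\mathcal Y}\le C(\|h\|_{\mathcal X}+\|h'\|_{\mathcal X})\|h-h'\|_{\mathcal X}.
\]
\end{lemma}

\begin{proof}
The tensors $\mathrm{Rm}(\gb)$, $\nb^2y$ and $|dy|^2_{\gb}-1$ vanish for $r\ge2\ell$. They have sizes $r^{-n}$, $r^{1-n}$ and $r^{2-n}$, respectively. Also, $\Ric(\gb)$ is supported where $1\le\eps r\le2$. Hence $\mathcal F(0)=O_0(\eps r^{1-n})$, and $n-1>2+\delta$.

By \eqref{F} and \eqref{DeT}, the bulk part of $Q$ consists of the terms
\[
h*\nb^2h,\qquad\nb h*\nb h,\qquad O_0(r^{-n})*h*h,\qquad\omega^2h(Z,\cdot)*h,
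\]
multiplied by smooth functions of $h$. Each has weight $r^{-2-2\beta}$. The brane part has the form $\eps\,h(Z,Z)*h$, with weight $\eps\lambda^2r^{-2-2\beta}\le\lambda r^{-2-2\beta}$. Since $2\beta>\delta$, the product rule for H\"older norms gives the claim.
\end{proof}

\subsection{The linear problem on the RS vacuum}\label{s32}

In this subsection we work on the whole half space $y\ge0$ of $\mathbb R^n$, and $r$ stands for $(1+|x|^2+y^2)^{1/2}$. Replacing $\gb$ by $e$ turns $(P,B)$ into
\begin{align}
P_\infty h&=-\tfrac12Lh-(n-1)\omega^2dy\odot h(\pa_y,\cdot)+\omega^2h_{yy}\,e,\qquad L:=\Delta_x+\pa_y^2-(n-1)\omega\pa_y,\\
B_\infty h&=(\pa_yh)^{\rm d}+\eps h_{yy}\big(e-(n-1)dy^2\big).
\end{align}
Put $L_m=L+m(n-m)\omega^2$, so that $L_m\Omega^m=0$. In the variables below, the system is diagonal:
\begin{equation}\label{table}
\begin{array}{c|c|c}
\text{variable}&\text{bulk operator}&\text{boundary operator}\\\hline
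\psi_{\mu\nu}=h_{\mu\nu}+\frac1{n-2}h_{yy}\delta_{\mu\nu}&-\frac12L_0&\pa_y\\[2pt]
h_{yy}&-\frac12L_{n-2}&\pa_y-(n-2)\eps\\[2pt]
h_{y\mu}&-\frac12L_{n-1}&\text{Dirichlet}
\end{array}
\end{equation}

\begin{lemma}\label{l2}
Let $0<d<n-3$ and $0<\eta<\min(d,1/2)$. For $m=0,n-2,n-1$ there is a function $U_m>0$ with $L_mU_m\le-r^{-2-d}$ and
\begin{gather*}
U_0\asymp r^{-d},\qquad \pa_yU_0|_{y=0}=0;\\
U_{n-2}\le C\lambda^2r^{-2-d+\eta},\qquad(\pa_y-(n-2)\eps)U_{n-2}|_{y=0}\le0;\\
U_{n-1}\asymp\lambda^2r^{-2-d},\qquad U_{n-1}=O_2(\lambda^2r^{-2-d}).
\end{gather*}
\end{lemma}

\begin{proof}
For $m=0$, let $s^2=1+|x|^2+c_0y^2$ with $c_0>0$. Since $\omega y\le1$,
\begin{equation}\label{U0}
Ls^{-d}\le-d\,[\,n-3-d-c_0(n+d)\,]\,s^{-2-d}.
\end{equation}
Take $c_0$ small and let $U_0$ be a multiple of $s^{-d}$.

For the other two cases, put $z=y+\ell$ and $\rho^2=|x|^2+z^2$. Then $\rho\asymp r+\ell$ and $z/\rho\asymp\lambda/r$. We have
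\[
L_m(z^t\rho^{-p})=I(t)z^{t-2}\rho^{-p}+p(p+1-2t)z^t\rho^{-p-2},\qquad I(t)=(t-m)(t-n+m).
\]
When $m=n-1$, set $\eta=0$ in what follows. In both cases $I(2+\eta)\ne0$. Define
\[
u_1=-\frac{z^{2+\eta}\rho^{-2-d}}{I(2+\eta)},\qquad u_2=z^m\rho^{-m-d+\eta}.
\]
Because $d-\eta+1-m<0$,
\[
L_mu_1=-z^\eta\rho^{-2-d}\big[1+O(z^2/\rho^2)\big],\qquad L_mu_2=-c\,(z/\rho)^{m-\eta}z^\eta\rho^{-2-d}.
\]
The first expression has the desired sign where $z/\rho$ is small, and the second can be made to dominate elsewhere. So for a large constant $A_1$, the function $u_3=u_1+A_1u_2$ satisfies $L_mu_3\le-\frac12\rho^{-2-d}$.

The function $u_1$ is positive unless $n=4$ and $m=2$. In that case $u_2\ge\eta^2|u_1|$, so $u_3>0$ for large $A_1$. For $m=n-2$ we also have
\begin{align*}
(\pa_z-m/z)u_1&=-\eta^{-1}z^{1+\eta}\rho^{-2-d}\big[1+O(z^2/\rho^2)\big],\\
(\pa_z-m/z)u_2&=-c\,(z/\rho)^{m-\eta}z^{1+\eta}\rho^{-2-d}.
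\end{align*}
Hence the boundary inequality holds for $u_3$ when $A_1$ is large. Moreover $u_3\le C(z/\rho)^2\rho^{-d+\eta}\le C\lambda^2r^{-2-d+\eta}$.

Finally let $u_4=\zeta(\eps r)r^{-d}$, which has $\pa_yu_4=0$ at $y=0$. For $r\le\ell$,
\[
L_mu_4\le[-d(n-2-d)+C\eps r]\,r^{-2-d}.
\]
Thus $L_mu_4\le-cr^{-2-d}$ for $r\le\theta\ell$, with a small fixed $\theta$. For $r\ge\theta\ell$ we have $L_mu_4\le Cr^{-2-d}$ and $\rho\asymp r$. A multiple of $u_4+A_2u_3$, with $A_2$ large, is the required $U_m$. The lower bound on $U_{n-1}$ comes from $u_4$ for $r\le\ell$ and from $u_1$ for $r\ge\ell$.
\end{proof}

\begin{lemma}\label{l3}
On the half space, $(P_\infty,B_\infty)$ has a linear right inverse $\mathcal S_\infty:\mathcal Y\to\mathcal X$ that is bounded uniformly in $\eps$.
\end{lemma}

\begin{proof}
By \eqref{ext} we may assume $F_\pa=0$. Consider one of the problems \eqref{table}, written as $L_mu=F$ with $\|F\|_{0,r^{-2-\delta}}\le1$. The substitution $u=\Omega^m\tilde u$ removes the zeroth order term and leaves a Neumann or Dirichlet condition. So the maximum principle holds. The problem is solvable on large half balls, with zero data on the round part of the boundary. (In the Neumann case, reflect evenly in $y$ and use \cite[Cor.~9.18]{GiT}.)

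Lemma~\ref{l2} with $d=\delta$ and $\eta=\delta-\beta$ bounds these solutions by $U_m$. For $F$ of one sign they are monotone in the radius. They therefore converge to a solution that depends linearly on $F$. Schauder estimates give
\[
h_{yy},\,h_{y\mu}=O_2(\lambda^2r^{-2-\beta}),\qquad\psi_{\mu\nu}=O_2(r^{-\delta}).
\]
The first bound implies all that \eqref{X} requires of $h_{yy}$ and $h_{y\mu}$. For $\psi_{\mu\nu}$ we need in addition
\begin{equation}\label{improved}
\pa\psi=O_0(r^{-1-\beta}),\qquad\pa^2\psi=O_0(r^{-2-\beta}),\qquad\pa_y\psi=O_1(\lambda r^{-2-\beta}).
\end{equation}
These bounds are proved in Appendix~\ref{sA}. Averaging over $O(n-1)$ makes the solution invariant.
\end{proof}

\section{Results for a zero tension brane}\label{s4}

In this section $\eps=0$, $\lambda=r$, and derivatives refer to $g_0$. The linearized operators are $P_0=\frac12\Delta_L$, where $\Delta_L$ is the Lichnerowicz operator, and $B_0h=(\nabla_Zh)^{\rm d}$. The absence of regular static multipoles is due to Ishibashi and Kodama \cite{IK,K}. We include a short proof of the version we need.

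\begin{lemma}\label{l4}
The operator $(P_0,B_0)$ is an isomorphism from the invariant tensors $h=O_2(r^{-1-\delta})$ satisfying \eqref{mixed} to the invariant sources $F=O_0(r^{-3-\delta})$, $F_\pa=O_1(r^{-2-\delta})$.
\end{lemma}

\begin{proof}
{\it Index.} For $0<s<n-2$,
\begin{equation}\label{radial}
\Delta_{g_0}r^{-s}\le-s(n-2-s)r^{-s-2}.
\end{equation}
First replace $\Delta_L$ by $\nabla^*\nabla$. Remove $F_\pa$ by \eqref{ext}, reflect $F$ across the brane, and solve the Dirichlet problem on $\{r\le R\}\subset\mathbb R^2\times S^{n-1}$. Kato's inequality and \eqref{radial} with $s=1+\delta$ give $|h|\le Cr^{-1-\delta}$, uniformly in $R$. The limit $R\to\infty$, together with Schauder estimates on $M$, gives a solution. It is unique by the maximum principle. The curvature term of $\Delta_L$ is $O(r^{-n})$, so it is a compact perturbation. The index is therefore zero, and it remains to prove injectivity.

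An element $h$ of the kernel extends to a smooth, reflection symmetric solution of $\Delta_Lh=0$. By the Bianchi identity, $\xi=\dv h-\frac12d\tr h$ satisfies $\nabla^*\nabla\xi=0$. Since $\xi$ decays, it vanishes, and so $h$ solves the linearized vacuum equations. It suffices to show that $h=\mathcal L_Xg_0$ for a smooth decaying vector field $X$. Indeed, $\xi=0$ then gives $\nabla^*\nabla X=0$, and hence $X=0$.

Decompose $h$ into tensor harmonics on $S^{n-1}$. The $O(n-1)$ symmetry allows only those built from a scalar harmonic $Y_j(\chi)$, and the reflection symmetry forces $j$ to be even. This excludes $j=1$, which contains the translation off the brane. We treat each $j$ separately.

{\it The modes $j\ge2$.} Let $D$ be the connection of $\sigma$. A vector field $X=O(r^{-\delta})$, determined algebraically by $h$ and its first derivative and smooth on $\mathbb R^2\times S^{n-1}$, removes the components along $D^2Y_j$ and $dr\odot dY_j$. There remains
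\begin{equation}\label{mode}
\big(a\,f\,d\tau^2+b\,f^{-1}dr^2+k\,r^2\sigma\big)Y_j .
\end{equation}
Here $a,b,k$ are smooth on $r\ge1$ and are $O(r^{-1-\delta})$, with corresponding bounds on their derivatives. Put $\Lambda_j=j(j+n-2)$ and $v=a+(n-2)k$. The tracefree angular, the mixed and the $rr$ components of the linearized Einstein tensor give
\begin{gather*}
a+b+(n-3)k=0,\qquad v'=\frac{f'}{2f}(b-a)+\frac{a+(n-2)b}{r},\\
(n-1)\big[rfv'+\tfrac12r^2f'k'-(n-2)b\big]=\Lambda_ja+(n-2)(\Lambda_j-n+1)k .
\end{gather*}
The first equation says $b=k-v$. In terms of $u=r^{n-3}fv$, the other two become
\begin{equation}\label{master}
u'=\frac{(n-1)(n-2)}{2r^2}\,k,\qquad r^2u''+(n+1)ru'=\Big(\frac{\Lambda_j}f-n+1\Big)u .
\end{equation}
We have $u(1)=0$. By the first equation of \eqref{master}, $u$ has a limit at infinity, while $ru'$ and $r^2u''$ tend to zero. Since $\Lambda_j>n-1$, the second equation shows that the limit is zero. The maximum principle then gives $u=0$. Hence $a=b=k=0$.

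{\it The mode $j=0$.} The perturbation already has the form \eqref{mode} with $Y_0=1$, and smoothness at the horizon gives $a(1)=b(1)$. For a metric $N^2d\tau^2+ds^2+S^2\sigma$, with $\mathcal M=S^{n-2}(1-S_s^2)$,
\begin{equation}\label{birk}
G^s_s-G^\tau_\tau=(n-1)\frac{S_s}S\Big(\log\frac N{S_s}\Big)_s,\qquad G^\tau_\tau=-\frac{(n-1)\mathcal M_s}{2S^{n-1}S_s}.
\end{equation}
The variation of $\log(N/S_s)$ is $\frac12[a+b-(rk)']$. It is constant and decays, so
\begin{equation}\label{ab}
a+b=(rk)'.
\end{equation}
Using \eqref{ab} and $a(1)=b(1)$, we find that the variation $\dot{\mathcal M}$ of $\mathcal M$ satisfies
\begin{equation}\label{Mdot}
\dot{\mathcal M}=\tfrac{n-2}2k-(r^{n-2}-1)a,\qquad\dot{\mathcal M}'(1)=-\tfrac{n-2}2\,k(1).
\end{equation}
By \eqref{birk}, $\dot{\mathcal M}$ is constant. So $k(1)=0$, and therefore $\dot{\mathcal M}\equiv0$. The vector field $X=\frac12rk\,\pa_r$ is then smooth and decaying, and \eqref{ab} and \eqref{Mdot} say that $h=\mathcal L_Xg_0$.
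\end{proof}

\section{Results for a nonzero tension brane}\label{s5}

\subsection{Solution of the reduced equations}

We combine the two linear problems. The differences $P-P_\infty$ and $B-B_\infty$ vanish for $r\ge2\ell$. For $2\le r\le2\ell$, the coefficient of a $j$th derivative in $P-P_\infty$ has size $r^{j-n}$, and $B-B_\infty$ is of order zero with size $r^{1-n}$. For $r\le2\ell$, the coefficient of a $j$th derivative in $P-P_0$ has size at most $C\eps r^{j-1}$, and $B-B_0$ is of order zero with size $\eps$.

Let $\mathsf s\in\mathcal Y$ have norm one. Take a cutoff $\vartheta(r)$ that vanishes for $r\le2$ and equals one for $r\ge3$, and set
\[
h'=\vartheta\,\mathcal S_\infty(\vartheta\mathsf s),\qquad\mathsf s'=\mathsf s-(P,B)h'.
\]
Then $\mathsf s'$ is supported in $r\le2\ell$. Its bulk part is $O_0(r^{-n-\beta})$ and its brane part is $O_1(r^{1-n-\beta})$. Since $n+\beta>3+\delta$, Lemma~\ref{l4} applies. Set
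\[
h''=\zeta(\eps r)\,(P_0,B_0)^{-1}\mathsf s'=O_2(r^{-1-\delta}),\qquad\mathcal S\mathsf s=h'+h''.
\]
The error $(P,B)h''-\mathsf s'$ has two sources. One is the difference $(P-P_0,B-B_0)$. The other is the cutoff, which acts where $\eps r\asymp1$. Both contribute $O_0(\eps r^{-2-\delta})$ in the bulk and $O_1(\eps r^{-1-\delta})$ on the brane, with support in $r\le2\ell$. We have thus constructed a linear map with
\begin{equation}
\|\mathcal S\|_{\mathcal Y\to\mathcal X}\le C,\qquad(P,B)\mathcal S=1+\mathcal R,\qquad\|\mathcal R\|_{\mathcal Y\to\mathcal Y}\le C\eps .
\end{equation}

For $h=\mathcal S\mathsf s$, the equations $\mathcal F=\mathcal B=0$ read
\[
\mathsf s=-(\mathcal F(0),0)-\mathcal R\mathsf s-Q(\mathcal S\mathsf s).
\]
By Lemma~\ref{l1}, for small $\eps$ the right side is a contraction on a ball of radius $C\eps$ in $\mathcal Y$. This gives a solution with
\begin{equation}\label{small}
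\|h\|_{\mathcal X}\le C\eps .
\end{equation}
The system has scalar principal part, and each component obeys a Dirichlet or oblique boundary condition. So $h$ is smooth up to the brane.

\subsection{Vanishing of the gauge vector}\label{s52}

We now prove $W=0$. Let $w=\gamma(W,\cdot)$, $\phi=W(y)$ and $L_\gamma=\Delta-(n-1)\omega\nabla_{\nabla y}$. The contracted Bianchi identity of $g$, written in terms of $\gamma$, is
\[
\dv\mathcal E-\tfrac12d\tr\mathcal E-(n-1)\omega\,\mathcal E(\nabla y,\cdot)=0 .
\]
Since $\mathcal F=0$, we have $\mathcal E=\frac12\mathcal L_W\gamma-\omega\phi\gamma$. Substitution gives
\begin{equation}\label{weq}
L_\gamma w+(n-1)\omega^2\phi\,dy+\mathcal T(W,\cdot)=0,\qquad\mathcal T:=\Ric(\gamma)+(n-1)\omega\nabla^2y .
\end{equation}
On the brane $\phi=0$. Because $K=-\eps g|_T$, the Codazzi equation gives $\mathcal E(\nu,\cdot)|_T=0$. As $W$ is tangent to the brane, this means
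\begin{equation}\label{wbc}
\nabla_\nu w|_T=A(W,\cdot)=\eps(q^{-1}-1)\,w|_T .
\end{equation}

From \eqref{X} and \eqref{small} we obtain
\begin{equation}\label{coef}
\begin{gathered}
\nabla^2y=O_1(\lambda r^{-2-\beta}),\qquad|dy|^2-1=O_0(\lambda^2r^{-2-\beta}),\qquad\mathcal T=O_0(\eps r^{-2-\beta}),\\
|w|\le Cr^{-1-\beta},\qquad|\phi|\le C\lambda r^{-2-\beta},\qquad|\eps(q^{-1}-1)|\le C\eps\lambda r^{-2-\beta}.
\end{gathered}
\end{equation}
For $r\ge2\ell$ these bounds use the last two terms of \eqref{X}, through
\[
\nabla_a\nabla_by=-\gamma^{yy}\big(\pa_{(a}h_{b)y}-\tfrac12\pa_yh_{ab}\big)+\gamma^{y\mu}*\pa h .
\]
On functions, and for $r\ge2$, we also have
\begin{equation}\label{LL}
L_\gamma-L=O(r^{-\beta})\,\pa^2+O(r^{-1-\beta})\,\pa .
\end{equation}

{\it Step 1: a global barrier.} Take $c_0$ as in \eqref{U0} with $d=1/4$, and put
\[
\mathcal U=\big(1+r^2-(1-c_0)y^2\big)^{-1/8}+A_3r^{-5/4}-c_1y\lambda r^{-9/4}.
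\]
By \eqref{U0} and \eqref{LL}, $L_\gamma$ of the first term is at most $-cr^{-9/4}$ outside a fixed compact set, and it is bounded on that set. By \eqref{radial} and \eqref{small},
\[
L_\gamma r^{-5/4}\le-cr^{-13/4}+C\eps r^{-9/4}.
\]
Both of these terms have zero normal derivative on the brane. The function $y\lambda r^{-9/4}$ is $O_2(\lambda^2r^{-9/4})$. Choosing $A_3$ large, then $c_1$ small, then $\eps$ small, we get
\begin{equation}\label{calU}
\mathcal U\asymp r^{-1/4},\qquad L_\gamma\mathcal U\le-cr^{-9/4},\qquad\nu(\mathcal U)\le-c\lambda r^{-9/4}\ \text{ on the brane}.
\end{equation}
Let $\Theta=\sup|w|/\mathcal U$, and suppose that $\Theta>0$. By \eqref{coef} the supremum is attained. Schauder estimates for \eqref{weq}, with the boundary conditions $\phi=0$ and \eqref{wbc}, give $|\nabla w|\le C\Theta\lambda^{-1}r^{-1/4}$.

{\it Step 2: the normal component.} The term $\omega^2\phi\,dy$ in \eqref{weq} has the wrong sign for the maximum principle. However, $\phi$ satisfies a Dirichlet condition, so we can estimate it separately. We have
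\[
L_\gamma\phi=\langle L_\gamma w,dy\rangle+2\langle\nabla w,\nabla^2y\rangle+\langle w,L_\gamma dy\rangle .
\]
By \eqref{weq}, \eqref{coef} and $\beta>1/2$,
\[
|(L_\gamma+(n-1)\omega^2)\phi|\le C\Theta r^{-9/4-\beta}\le C\Theta r^{-5/2}.
\]
Let $U\asymp\lambda^2r^{-5/2}$ be the function $U_{n-1}$ of Lemma~\ref{l2} with $d=1/2$. By \eqref{LL}, there is a fixed $R_1$ such that $(L_\gamma+(n-1)\omega^2)U\le-cr^{-5/2}$ for $r\ge R_1$.

The ratio $|\phi|/U$ vanishes on the brane, tends to zero at infinity by \eqref{coef}, and is at most $C\Theta$ for $r\le R_1$. At an interior maximum with $r>R_1$, the two differential inequalities also bound it by $C\Theta$. Hence $|\phi|\le C\Theta\lambda^2r^{-5/2}$ everywhere. Since $(\omega\lambda)^2\le(\eps r)^{1/4}$,
\begin{equation}\label{phi}
\omega^2|\phi|\le C\Theta\,\eps^{1/4}r^{-9/4}.
\end{equation}

{\it Step 3: conclusion.} Where $w\ne0$, Kato's inequality and \eqref{weq}, \eqref{wbc}, \eqref{coef}, \eqref{phi} give
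\[
L_\gamma|w|\ge-C\Theta\eps^{1/4}r^{-9/4},\qquad\nu(|w|)\ge-C\Theta\eps\lambda r^{-9/4}\ \text{ on the brane}.
\]
Consider the point where $|w|-\Theta\mathcal U$ attains its maximum value, zero. If the point is interior, then for small $\eps$ \eqref{calU} gives $L_\gamma(|w|-\Theta\mathcal U)>0$ there. If it lies on the brane, the inward derivative is positive there. Both are impossible at a maximum. Therefore $W=0$ and $\mathcal E=0$, so $g$ solves \eqref{problem}.

Statement (i) follows from \eqref{small}, because $\gb-g_0$ is $O(r^{2-n})$ and is supported in $r\ge\ell$.

For (ii), note that $\gb=g_0$ near the horizon. The reduced equations and boundary conditions are analytic there and form an elliptic boundary value problem. By Morrey's theorem \cite[Secs.~6.7--6.8]{Mo}, smooth solutions of such a problem are analytic up to the boundary.

Let $(\xi^1,\xi^2)$ be Cartesian coordinates on the $\mathbb R^2$ factor, with polar angle $\kappa\tau$. Because $g$ is invariant under $\xi^2\to-\xi^2$, the substitution $\xi^2\to i\xi^2$ gives a real analytic Lorentzian solution near $\xi=0$. Rotations become boosts, with a bifurcate Killing horizon over the compact surface $r=1$. In the exterior this is the metric obtained by $\tau=it$, which is static by the symmetry $\tau\to-\tau$. Since $g_{\tau\tau}\to1$ along the brane, the surface gravity is $\kappa$.

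\subsection{The Newton potential on the brane}

We prove (iii) by comparing a flux near the black hole with the same flux at infinity. For $r\ge2$ put $H=\gamma-e$, and define
\[
\psi=H_{\tau\tau}+\frac{H_{yy}}{n-2},\qquad\tilde w_b=\pa^aH_{ab}-\tfrac12\pa_b\tr H-(n-1)\omega H_{by},
\]
\[
J=\Omega^{1-n}\Big(\pa\psi-\frac2{n-2}\tilde w_y\,dy\Big).
\]
By \eqref{W}, the linearization of $\mathcal E$ at $e$ is $P_\infty H+\pa_{(a}\tilde w_{b)}-\omega\tilde w_ye$. Consequently the linear part of $-2[\mathcal E_{\tau\tau}+\mathcal E_{yy}/(n-2)]$ is $\Omega^{n-1}\pa^aJ_a$. On the brane, the linear part of \eqref{junction} is $\pa_yH_{\mu\nu}=-\eps H_{yy}\delta_{\mu\nu}$, which gives $J_y=0$.

Let $\mathfrak a=r^{2-n}\mathbf 1_{r\le2\ell}+\eps r^{-\beta}$. Then $H$ obeys the pointwise bounds in \eqref{X} with $r^{-\beta}$ replaced by $C\mathfrak a$. Estimating the quadratic terms of \eqref{E} and \eqref{junction} with these bounds, we obtain
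\[
|\pa^aJ_a|\le C\Omega^{1-n}r^{-2}\mathfrak a^2,\qquad|J_y|\le C\lambda r^{-2}\mathfrak a^2\ \text{ on the brane}.
\]
We have $2+2\beta>n-1$ and $\int_0^\infty\Omega^{1-n}dy=\ell/(n-2)$. So the integrals of these two bounds over $r\ge R$ are $O(R^{2-n}+\eps)$. For fixed $\eps$, their integrals over $|x|\ge s$ are $O(s^{n-3-2\beta})$.

By the divergence theorem, the flux of $J$ through the cylinder $|x|=s$ is therefore $\Phi+O(s^{n-3-2\beta})$ for a constant $\Phi$. This constant differs from the flux through the hemisphere $r=R$ by $O(R^{2-n}+\eps)$.

As $\eps\to0$ at fixed $R$, $H$ tends to $g_0-e$. For this tensor, to leading order in $1/r$,
\[
\psi=r^{2-n}\Big(\frac{\cos^2\chi}{n-2}-1\Big),\qquad\tilde w_y=r^{1-n}\cos\chi .
\]
The mean of $\cos^2\chi$ is $1/n$. Letting $\eps\to0$ and then $R\to\infty$, we find
\begin{equation}\label{Phi}
\Phi\to\frac{|S^{n-1}|}2\,\frac{(n-1)(n-3)}{n-2}.
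\end{equation}

Now consider the average $\Psi(s)=(n-2)\eps\int_0^\infty\Omega^{1-n}\psi\,dy$ at $|x|=s$. The flux through the cylinder equals $|S^{n-2}|s^{n-2}\Psi'(s)/((n-2)\eps)$, and $\Psi\to0$ at infinity. Hence
\[
\Psi=-\mathfrak m\,s^{3-n}+O(s^{-2\beta}),\qquad\mathfrak m=\frac{(n-2)\,\eps\,\Phi}{(n-3)|S^{n-2}|}.
\]
We have $|\pa_y\psi|\le Cs^{-1-\beta}$ and $\int_0^\infty y\,\Omega^{1-n}dy<\infty$. On the brane, $H_{yy}=O(s^{-2-\beta})$. Thus $H_{\tau\tau}=\Psi+O(s^{-1-\beta})$ there. Both $2\beta$ and $1+\beta$ exceed $n-3$, so (iii) follows from \eqref{Phi}.

\subsection{The horizon area and comparison with the perturbative study}

By \eqref{small}, every sequence $\eps\to0$ has a subsequence along which $h/\eps$ converges in $C^2_{\rm loc}$. The limit $h_1$ is $O_2(r^{-\beta})$. Then $(g-g_0)/\eps$ converges to $\dot g=h_1-2yg_0$. This tensor solves the linearized vacuum equations on $M$. On the brane it has no mixed components, and $\nabla_Z\dot g|_T=-2g_0|_T$ by \eqref{junction}.

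Extend $\dot g$ by reflection. The jump of the normal derivative gives it the linearized Einstein tensor
\[
\dot G=-2(n-1)\,g_0|_T\;r^{-1}\delta(\chi-\pi/2).
\]
Average over $O(n)$. The result has the form \eqref{mode} with $Y_0=1$, and
\[
\dot G^\tau_\tau=\dot G^r_r=-\frac{2(n-1)d_0}r,\qquad d_0=\frac{|S^{n-2}|}{|S^{n-1}|}.
\]
By \eqref{birk}, $a+b-(rk)'$ is constant. The term $-2|y|g_0$ contributes $a=b=k\propto r$, for which this expression vanishes, and $h_1$ decays. So \eqref{ab} and \eqref{Mdot} remain valid.

The second identity in \eqref{birk} now gives $\dot{\mathcal M}'=4d_0r^{n-2}$. Hence $k(1)=-8d_0/(n-2)$. The relative first order change of the area is $(n-1)k(1)/2$, whichever subsequence was chosen. This proves (iv) and completes the proof of the theorem.\qed

\medskip
For $n=4$, with units restored, (iii) and (iv) read
\begin{equation}\label{five}
\mathfrak m=\frac{3\pi}{4\kappa^2\ell}\,[1+o(1)],\qquad\mathcal A=\frac{2\pi^2}{\kappa^3}\Big[1-\frac{12}{\pi\kappa\ell}+o\Big(\frac1{\kappa\ell}\Big)\Big].
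\end{equation}
The first formula is $2G_4M$, where $G_4=G_5/\ell$ and $M=3\pi/(8G_5\kappa^2)$ is the 5-dimensional Schwarzschild mass. This is the value expected from the linear theory \cite{GT}.

The second can be compared with Karasik {\it et al.} \cite{KSSW}. In the form summarized in Appendix A of \cite{Y}, their first order corrections to $\kappa$ and $\mathcal A$ have coefficients $6$ and $-9/2$, times $8/(9\pi)$, with the overall sign reversed for RS II. The resulting coefficient in $\kappa^3\mathcal A$ is $-(18-\frac92)\frac8{9\pi}=-\frac{12}\pi$, in agreement with \eqref{five}.

\subsection{Interpretation}

Ref.~\cite{Y} attributed its numerical error to a singularity appearing at higher order in perturbation theory. The theorem shows that there is no such obstruction to existence: the full nonlinear solution has an analytic horizon.

That paper also argued that the conditions on the axis and on the brane overdetermine the metric. Section~\ref{s52} shows how this is avoided. We impose only as many boundary conditions as the elliptic system admits, and the junction condition is among them. The remaining Einstein equations then follow from the Bianchi identity and the Codazzi equation. Our argument does not identify the origin of the errors seen in \cite{Y,KKRS}, whose computations use a different gauge.

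\section{Summary and discussion}\label{s6}

We have proved the following: {\it in every bulk dimension $D\ge5$, static vacuum black holes with regular horizons exist on an asymptotically flat RS II brane for all sufficiently small sizes, and they tend to the Schwarzschild black hole as the tension goes to zero.} We have also obtained their far field on the brane and the leading correction to their area.

The proof gives no numerical value for $\eps_0$, and it does not reach black holes of size $\ell$ or larger. For those, the evidence remains numerical \cite{FW,ACPY}. We have not addressed uniqueness, dynamical stability, or the differentiability of an extension through the Poincar\'e horizon. The estimates of Section~\ref{s32} do not involve the black hole, so they may also be useful for constructing stars or charged black holes on the brane.

\appendix
\section{The derivative estimate}\label{sA}

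We prove \eqref{improved}. Suppose that
\[
Lu=F=O_0(r^{-2-\delta}),\qquad\pa_yu|_{y=0}=0,\qquad|u|\le Cr^{-\delta}.
\]
Write $z=y+\ell$. Where $z\ge r/100$ we have $\lambda\asymp r$, and the Schauder estimate suffices. Near the brane we adapt the dyadic comparison argument of Wang \cite{XJW}.

{\it Homogeneous solutions.} Let $Lv=0$ on a half ball of radius $R$ centered on the brane, with $\pa_yv=0$ at $y=0$. We claim that, on the concentric half ball of radius $R/4$,
\begin{equation}\label{hom}
R|\pa_xv|+R^2|\pa_x^2v|+R^2z^{-1}|\pa_yv|\le C\sup|v| .
\end{equation}
Let $\varphi$ be a radial cutoff on the scale $R$ that is constant near the center. Then $|\pa_y\varphi|\le Cy/R^2$. Since $\omega y\le1$, we get $|L\varphi|\le C/R^2$. The operator $L$ commutes with $\pa_x$, so Bernstein's computation gives
\[
L\big(\varphi^2|\pa_xv|^2+CR^{-2}v^2\big)\ge0 .
\]
The function in parentheses satisfies the Neumann condition. The maximum principle therefore bounds $\pa_xv$. Repeating the argument for $\pa_xv$ bounds $\pa_x^2v$ on the half ball of radius $R/2$.

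At the height $y=R/4$ we have $\omega\le4/R$, and the interior gradient estimate gives $|\pa_yv|\le CR^{-1}\sup|v|$. Integrate the equation
\[
\pa_y(z^{1-n}\pa_yv)=-z^{1-n}\Delta_xv
\]
downward from that height. With $z_1=R/4+\ell$, this yields
\[
|\pa_yv|\le C\big[(z/z_1)^{n-1}R^{-1}+zR^{-2}\big]\sup|v|\le CzR^{-2}\sup|v| .
\]
This proves \eqref{hom}.

{\it Comparison.} Fix a point $(x_0,y_0)$ at which $z_0<r_*/100$, where $z_0$ and $r_*$ are the values of $z$ and $r$ there. Put $S=r_*^{-2-\delta}$. Let $D_i$ be the half ball of radius $R_i=2^{-i}r_*/4$ centered at $(x_0,0)$, for $0\le i\le N$. Here $N$ is the last index with $R_N\ge16z_0$, so $N+1\le C\log r_*$.

Let $u_i$ solve $Lu_i=0$ in $D_i$, with the Neumann condition on the brane and $u_i=u$ on the round part of the boundary. The barrier $R_i^2-|x-x_0|^2$ gives $|u-u_i|\le CSR_i^2$. Hence the functions $v_0=u_0$ and $v_i=u_i-u_{i-1}$ satisfy $|v_i|\le CSR_i^2$ on $D_i$. Apply \eqref{hom} to each $v_i$ and sum. On the half ball of radius $4z_0$,
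\[
|\pa_xu_N|\le CSr_*,\qquad|\pa_x^2u_N|+z^{-1}|\pa_yu_N|\le CS\log r_* .
\]

Let $l(x)$ be the first order Taylor polynomial of $u_N(\cdot,0)$ at $x_0$. Since $R_N<32z_0$, on the same half ball we have
\[
|u-l|\le CSz_0^2\log r_*,\qquad|\pa l|\le CSr_* .
\]
The function $u-l$ satisfies the same equation and boundary condition as $u$. Near $(x_0,y_0)$ we have $\lambda\asymp z_0$, so the Schauder estimate gives $u-l=O_2(\lambda^2S\log r_*)$ there. Finally, $\pa^2l=0$, $\pa_yl=0$ and $S\log r_*\le Cr_*^{-2-\beta}$. This proves \eqref{improved}.

\end{document}
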